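# Isotropic–nematic interface dynamics with elastic anisotropy of either sign

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the sharp-interface limit of the three-dimensional Landau–de Gennes gradient flow for every anisotropy $L\in(-\frac32,0)$ and for small $L>0$. The interface moves by mean curvature and the director follows the Oseen–Frank flow. For $L>0$ the transition layer is biaxial, the anchoring is tangential, and the director satisfies a curvature-dependent Robin condition. For both signs, the motion of the interface and the anchoring follow from an energy condition on the data, which allows defects. We also show that for large $L$ no one-dimensional profile gives the surface tension.

## 1. Introduction and results

Let $\mathcal S$ be the space of symmetric traceless $3\times3$ matrices. Put $\mathcal N=\{n\otimes n-\frac13I:|n|=1\}$ and $\mathcal W=\{0\}\cup\mathcal N$. With $\rho=\sqrt{3/2}\,|Q|$, the bulk energy at the transition temperature is
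$$F(Q)=\tfrac12|Q|^2-3\operatorname{tr}Q^3+\tfrac34|Q|^4=\tfrac13\rho^2(1-\rho)^2+F_*(Q).$$
Here $F_*=3(|Q|^3/\sqrt6-\operatorname{tr}Q^3)\ge0$ vanishes exactly on the nonnegative multiples of $\mathcal N$. Moreover $F\simeq\operatorname{dist}(\cdot,\mathcal W)^2+\operatorname{dist}(\cdot,\mathcal W)^4$. Set
$$A(\nabla Q)=|\nabla Q|^2+L|\operatorname{div}Q|^2,\qquad \mathcal F_\varepsilon(Q)=\int_{\mathbb T^3}\tfrac12A(\nabla Q)+\varepsilon^{-2}F(Q).$$
We study the gradient flow
$$\partial_tQ^\varepsilon=\mathcal LQ^\varepsilon-\varepsilon^{-2}DF(Q^\varepsilon),\qquad Q^\varepsilon(0)=Q_0^\varepsilon\in H^1,\tag{1.1}$$
where $-\mathcal LQ$ is the $L^2$ gradient of $\frac12\int A(\nabla Q)$. For $L>-\frac32$ the system is strongly parabolic. It has a unique global solution, continuous in $H^1$ and smooth for $t>0$.

### Previous results

De Gennes [dG] predicted normal anchoring at the interface for $L<0$ and tangential anchoring for $L>0$. His uniaxial ansatz gives the surface tensions $\frac19\sqrt{1+2L/3}$ and $\frac19\sqrt{1+L/6}$, respectively.

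* For $L=0$, the limit of (1.1) was proved by Fei–Wang–Zhang–Zhang [FWZZ] and Laux–Liu [LL].
* For $-\frac32<L<0$, Dong–Ren–Wang [DRW] proved convergence to mean curvature flow and the Oseen–Frank flow with normal anchoring. They assume a smooth limiting director, and data within $O(\varepsilon^9)$ of a tenth-order matched expansion in a weighted $H^2$ norm. Lin–Wang–Zhang [LWZ] treated minimizers in the same range.
* For $L>0$, the rigorous results I know of concern flat profiles. The normally anchored profile is unstable [PWZZ]. A monotone minimizer within the diagonal tangential class exists, by work of Wu and Wang–Wu; see [WW], which makes no stability claim for $L>0$.
* For a vector-valued model, Liu [Liu] derived mean curvature flow and tangential anchoring. He obtained the bulk equation in dimension two, for small anisotropy. In that model the profile does not depend on the anisotropy.

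### The profiles

Let $s(z)=(1+e^{-z})^{-1}$. For a unit vector $\nu$, let $\Pi=I-\nu\otimes\nu$.

For $L<0$, put $\beta=\sqrt{1+2L/3}$ and
$$\sigma=\beta/9,\qquad\gamma=\beta^2,\qquad\mathcal N_\nu=\{\nu\otimes\nu-\tfrac13I\},\qquad\alpha_1(z)=s(z/\beta),\qquad\alpha_2=0.$$

For $L>0$, fix a unit vector $n\perp\nu$. Let $\mathcal P$ be the plane of matrices
$$P=(a,b):=a(\tfrac12\Pi-\nu\otimes\nu)+b(2n\otimes n-\Pi),\qquad |P|^2=\tfrac32a^2+2b^2.$$
It contains $P_+=(\frac13,\frac12)=n\otimes n-\frac13I$. For small $L$ the functional
$$J_L(P)=\int_{\mathbb R}\tfrac12|P'|^2+\tfrac L2a'^2+F(P)$$
has a minimizer $\bar P=(\bar a,\bar b)$ joining $0$ to $P_+$, unique up to translation (Section 3.1). Put
$$\sigma=J_L(\bar P),\qquad\gamma=\sigma\Big/\int|\bar P'|^2,\qquad\lambda=2L\int\bar b\,\bar a',$$
$$\mathcal N_\nu=\{n\otimes n-\tfrac13I:|n|=1,\ n\perp\nu\},\qquad\alpha_1=2\bar b,\qquad\alpha_2=\bar b-\tfrac32\bar a.$$
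We will see that
$$0<\tfrac19\sqrt{1+L/6}-\sigma=O(L^2),\qquad\gamma=1+\tfrac L6+O(L^2),\qquad\lambda=\tfrac L6+O(L^2).\tag{1.2}$$

For either sign, the *profile* joining $0$ to $M\in\mathcal N_\nu$ is
$$\bar Q(z)=\alpha_1(z)M+\alpha_2(z)(\nu\otimes\nu-\tfrac13I).$$
It has energy $\int\frac12A(\nu\otimes\bar Q')+F(\bar Q)=\sigma$.

### Main results

Let $\Gamma_t$, $0\le t\le T$, be smoothly evolving closed surfaces separating $\mathbb T^3$ into $\Omega_t^\pm$. Let $d$ be the signed distance, positive in $\Omega_t^+$, and let $\nu=\nabla d$. Assume
$$\partial_td=\gamma\Delta d\quad\text{on }\Gamma_t.\tag{1.3}$$
Let $\mathcal A_t$ be the set of maps that vanish in $\Omega_t^-$, belong to $H^1(\Omega_t^+;\mathcal N)$, and have trace in $\mathcal N_\nu$ on $\Gamma_t$. Fix a smooth function $\chi(Q)$ of $\rho$ that equals $0$ for $\rho\le\frac13$ and $1$ for $\rho\ge\frac23$.

**Theorem 1 (interface and anchoring).** *There is $L_0>0$ such that the following holds for $L\in(-\frac32,0)\cup(0,L_0)$. Suppose that $\varepsilon\le\delta_\varepsilon\le1$ and*
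$$\varepsilon\mathcal F_\varepsilon(Q_0^\varepsilon)\le\sigma|\Gamma_0|+\delta_\varepsilon,\qquad\|\chi(Q_0^\varepsilon)-1_{\Omega_0^+}\|_{L^1}\le\delta_\varepsilon.\tag{1.4}$$

*(a) For all $t\in[0,T]$, with $C$ independent of $\varepsilon$ and of the data,*
$$\|\chi(Q^\varepsilon(t))-1_{\Omega_t^+}\|_{L^1}+\big|\varepsilon\mathcal F_\varepsilon(Q^\varepsilon(t))-\sigma|\Gamma_t|\big|\le C\sqrt{\delta_\varepsilon}.$$

*(b) If $\delta_\varepsilon=O(\varepsilon)$, a subsequence converges in $C([0,T];L^2)$ to a map $Q$. For every $t$ we have $Q(t)\in\mathcal A_t$, and $\sup_t\|Q(t)\|_{H^1(\Omega_t^+)}<\infty$.*

*(c) Every $Q_0\in\mathcal A_0$ is the $L^2$ limit of data satisfying (1.4) with $\delta_\varepsilon=O(\varepsilon)$.*

Given $Q_0\in\mathcal A_0$, let $Q_0^e$ be any $\mathcal N$-valued $H^1$ extension of $Q_0|_{\Omega_0^+}$ across $\Gamma_0$, for example by reflection. Let $\vartheta(d)$ be a cutoff with small support that equals $1$ near $\Gamma_0$. We call data *prepared for $Q_0$* if
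$$Q_0^\varepsilon=\vartheta\big[\alpha_1(d/\varepsilon)Q_0^e+\alpha_2(d/\varepsilon)(\nu\otimes\nu-\tfrac13I)\big]+(1-\vartheta)Q_0+E^\varepsilon,$$
where:

* $E^\varepsilon$ is bounded in $L^\infty$, $\nabla E^\varepsilon\to0$ in $L^2$, and $\varepsilon^{-2}|E^\varepsilon|^2$ is equi-integrable;
* $\varepsilon^{-2}F(Q_0^\varepsilon)\to0$ in $L^1_{\rm loc}(\mathbb T^3\setminus\Gamma_0)$.

Any bounded $E^\varepsilon$ with $\|\nabla E^\varepsilon\|_2+\varepsilon^{-1}\|E^\varepsilon\|_2\to0$ qualifies. So do the data of [DRW]: there $|E^\varepsilon|\le C\varepsilon$, $\|\nabla E^\varepsilon\|_2\le C\sqrt\varepsilon$, and the first outer corrector is tangent to $\mathcal N$.

**Theorem 2 (director).** *Let $L$ be as in Theorem 1. Let $\tilde Q(t)\in\mathcal A_t$ be smooth on the closed nematic space-time region. Suppose it solves the Oseen–Frank flow*
$$\partial_t\tilde Q-\mathcal L\tilde Q\perp T_{\tilde Q}\mathcal N\quad\text{in }\Omega_t^+.\tag{1.5}$$
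*If $L>0$, write $\tilde Q=n\otimes n-\frac13I$ locally and suppose also that*
$$(\nu\times n)\cdot\big(\partial_\nu n-\lambda(\nabla\nu)n\big)=0\quad\text{on }\Gamma_t.\tag{1.6}$$
*If the data are prepared for $\tilde Q(0)$, then $Q^\varepsilon\to\tilde Q$ in $C([0,T];L^2)$. Moreover, for every $t$,*
$$\int d^2\big(|\nabla Q^\varepsilon-\nabla\tilde Q|^2+\varepsilon^{-2}F(Q^\varepsilon)\big)\to0.$$

Gradients of limit maps are always taken off the interface. Equation (1.5) is the equation $(\partial_tn-h)\times n=0$ of [DRW].

**Theorem 3 (large $L$).** *There are $c,C>0$ such that the following holds for $L\ge1$. Every one-dimensional path from $0$ to $\mathcal N$ has energy at least $c\sqrt L$. If $\Omega_0^+$ is a coordinate slab, then along a sequence $\varepsilon\to0$ there are data with*
$$\|\chi(Q_0^\varepsilon)-1_{\Omega_0^+}\|_{L^1}=O(\varepsilon),\qquad\varepsilon\mathcal F_\varepsilon(Q_0^\varepsilon)\le CL^{1/4}|\Gamma_0|.$$
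*Hence, for large $L$, Theorem 1(a) is false whenever $\sigma$ is the energy of a one-dimensional profile.*

**What is new.** For $L>0$, to my knowledge, even the static statement that $\sigma$ is the surface tension is new. For $L<0$, Theorem 1 needs no regularity of the limiting director. It covers, for example, a nematic ball, which admits no continuous anchored director. Theorem 2 requires only a leading-order ansatz for the data.

The constant $L_0$ is not explicit. Theorem 2 gives no rate, whereas [DRW] give high-order error bounds for their smaller class of data. We do not identify the bulk equation in the presence of defects.

**Method.** We use the modulated energy method of Fischer–Laux–Simon [FLS], as developed in [LL, Liu], and for $L<0$ the div–curl identity of [LWZ]. There are three further ingredients:

* a calibration of the biaxial layer;
* separate phase functions for the energy and for the dissipation;
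* a transport that rotates $Q$ together with the interface.

The last step is a weak–strong argument with an energy defect, in the spirit of [BDS].

## 2. The calibration

For $G=(G_1,G_2,G_3)\in\mathcal S^3$, write $G_\nu=\nu_kG_k$ and $G_\parallel=G-\nu\otimes G_\nu$. Call $G$ *tangential* if $G_\nu=0$. A quadratic form and its polarization have the same name, and $[\cdot,\cdot]$ is the commutator. Decompose
$$Q=a(\tfrac12\Pi-\nu\otimes\nu)+w\otimes\nu+\nu\otimes w+N,\qquad w\perp\nu,\quad N\nu=0.$$
Then $a,w,N$ are linear in $Q$, and $|Q|^2=\frac32a^2+2|w|^2+|N|^2$.

**Proposition 4.** *Let $L\in(-\frac32,0)\cup(0,L_0)$. For each unit vector $\nu$ there are a positive definite form $A_\nu$ on $\mathcal S^3$ with $A_\nu(\nu\otimes M)=A(\nu\otimes M)$, locally Lipschitz functions $\phi,\psi,\zeta$ on $\mathcal S$, and a Borel map $X:\mathcal S\to\mathcal S$. They are equivariant under simultaneous rotations of all arguments, including $\nu$, and have the following properties.*

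*Let $Q(z)$ be an $H^1$ path, let $G=\nu\otimes Q'+G_\parallel$ with $G_\parallel$ arbitrary, and set*
$$\mathfrak k=\tfrac12A_\nu(G)+F(Q)-\phi(Q)'.$$
*For skew $\omega$, tangential $H$, and almost every $z$:*

**(C1)** *$|\phi-\sigma\chi|+|\psi-\sigma\chi|+|X|^2\le CF$ and $\psi(Q)'=\gamma X(Q)\cdot Q'$. The function $\zeta$ is Lipschitz, and its zeros in $\mathcal W$ are $\{0\}\cup\mathcal N_\nu$.*

**(C2)** *$|G_\parallel|^2+|Q'-X|^2+|\zeta(Q)'|^2\le C\mathfrak k$ and $\mathfrak k\le C(|G|^2+F)$.*

**(C3)** *The following three bounds hold:*
$$|A_\nu(G,H)|\le C\sqrt{\mathfrak k}\,|H|,\qquad|A_\nu(G,\nu\otimes[\omega,Q])|\le C\sqrt{\mathfrak k}\,|\omega||Q|,$$
$$|A_\nu(G,[\omega,G])|\le C\sqrt{\mathfrak k}\,|\omega||G|.$$

**(C4)** *If $L<0$, then $\psi=\phi$ and $X\cdot[\omega,Q]=0$. If $L>0$, then*
$$|X\cdot[\omega,Q]|\le C|\omega|\sqrt F\,|Q-Q_*|$$
*whenever $Q_*=0$, or $Q_*=n\otimes n-\frac13I\in\mathcal N$ with $(n\cdot\nu)^2\le\frac12$.*

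**(C5)** *If $L>0$, there are equivariant, locally Lipschitz maps $k:\mathcal S\to\mathbb R$ and $\Theta:\mathcal S\to\mathcal S\otimes\mathcal S$ such that*
$$|(\psi-\phi)(Q)-k(Q)'|+|Q\otimes Q'-\Theta(Q)'|\le C(1+|Q|)\sqrt{\mathfrak k}.$$
*They vanish at $0$ and grow at most quadratically, and $k$ equals a constant $\kappa$ on $\mathcal N$.*

Along a profile, with $G_\parallel=0$, we have $\int\mathfrak k=\sigma-\sigma=0$. Thus $\mathfrak k=0$ there, and the profile minimizes the one-dimensional energy. For $L>0$ and $M\in\mathcal N_\nu$ it also follows that
$$\Theta(M)=\int\bar Q\otimes\bar Q'\,dz.\tag{2.1}$$

**Proof for $L<0$.** Let $(\mathcal CG)_{ij}=\epsilon_{ikl}(G_k)_{lj}+\epsilon_{jkl}(G_k)_{li}$. The identity of [LWZ] (also [DRW, Lemma 6.1]) states that
$$|\nabla Q|^2=\tfrac32|\operatorname{div}Q|^2+\tfrac14|\mathcal C\nabla Q|^2+(\partial_kQ_{li}\partial_lQ_{ki}-\partial_kQ_{ki}\partial_lQ_{li}).\tag{2.2}$$
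The last bracket integrates to zero and vanishes on gradients $\nu\otimes M$. Take
$$A_\nu(G)=\beta^2|G|^2+\tfrac{|L|}6|\mathcal CG|^2,\qquad\phi=\psi=\sigma(3\rho^2-2\rho^3),$$
$$X=\beta^{-1}(1-\rho)Q,\qquad\zeta=|N|.$$
Then (C1) and (C4) are immediate, and
$$\mathfrak k=\tfrac{\beta^2}2\big(|Q'-X|^2+|G_\parallel|^2\big)+\tfrac{|L|}{12}|\mathcal CG|^2+F_*(Q).$$
By (2.2), $|\mathcal C(\nu\otimes Q')|^2=2|w'|^2+4|N'|^2$, which gives (C2). Finally, (C3) follows from $G\cdot[\omega,G]=0$ and $Q'\cdot[\omega,Q]=(Q'-X)\cdot[\omega,Q]$. ∎

## 3. Proof of Proposition 4 for small $L>0$

Constants are independent of $L$ up to and including (3.7).

### 3.1 The planar problem

Let $P_0=sP_+$ and
$$\Sigma=\{P\in P_0+H^1(\mathbb R;\mathcal P):P(0)\cdot P_+=\tfrac12|P_+|^2\}.$$
Every finite-energy path from $0$ to $P_+$ has a translate in $\Sigma$. On $\Sigma$,
$$J_0(P)=\tfrac19+\int\tfrac12|P'-(1-\rho)P|^2+F_*(P).$$

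*Compactness.* Suppose $P_j\in\Sigma$ and $J_0(P_j)\to\frac19$. Any weak $H^1_{\rm loc}$ limit satisfies $P'=(1-\rho)P$ and $F_*(P)=0$. The three points of $\mathcal N\cap\mathcal P$ make angles $2\pi/3$, so the normalization forces $P=P_0$.

Convergence of the energies gives $P_j'\to P_0'$ in $L^2$ and $F(P_j)\to F(P_0)$ in $L^1$. In the tails, $P_j$ has too little energy to leave small neighbourhoods of $0$ and $P_+$, where $F$ is comparable to the squared distance. Hence $\|P_j-P_0\|_{H^1}\to0$.

*Convexity.* The Hessian $J_0''(P_0)$ splits into two scalar operators. Along $P_+$ it is $-\partial_z^2+1-6s+6s^2$, with ground state $s'$ at eigenvalue $0$ and essential spectrum $[1,\infty)$. Orthogonally to $P_+$ it is $-\partial_z^2+1+6s+2s^2\ge1$. So it is $H^1$-coercive on the tangent hyperplane of $\Sigma$.

Consequently, for small $L$, $J_L$ is uniformly convex on a fixed ball about $P_0$ in $\Sigma$. By compactness it has a unique minimizer $\bar P$ on $\Sigma$, and for a small $c_0>0$,
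$$J_L(P)-\sigma\ge c\|P-\bar P\|_{H^1}^2\quad\text{if }P\in\Sigma,\ J_0(P)\le\tfrac19+c_0.\tag{3.1}$$
Decreasing $c_0$ makes all such $P$ as close to $P_0$ as we wish. We take $L_0$ so small that $\sigma\le\frac19+\frac{c_0}2$.

Taking $P=P_0$ in (3.1) and using $J_0(\bar P)\ge J_0(P_0)$ gives $\|\bar P-P_0\|_{H^1}\le CL$. Together with the first integral
$$|\bar P'|^2+L\bar a'^2=2F(\bar P),$$
this yields the expansions in (1.2). The inequality there is strict because the uniaxial path $s(z/\sqrt{1+L/6})P_+$ does not solve the Euler–Lagrange equation.

*Monotonicity* (compare [WW]). On $\mathcal P$,
$$F=\tfrac12|P|^2+\tfrac94a^3-9ab^2+\tfrac34|P|^4.$$
This is even in $b$, so $\bar b\ge0$ by uniqueness. Hence $F_{ab}=-18b(1-a)\le0$ along $\bar P$. Replacing $\bar P'$ by $(|\bar a'|,|\bar b'|)$ therefore does not increase the form $J_L''(\bar P)$. This form is nonnegative, with null space $\mathbb R\bar P'$. Thus $\bar a',\bar b'\ge0$. Since $|\bar b''|\le C\bar b$, we also get $\bar b>0$ and $\bar b'\le C\bar b$.

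Introduce the coordinates
$$m=b-\tfrac a2,\qquad p=\tfrac34a+\tfrac b2,\qquad\text{so that}\qquad a=p-\tfrac m2,\quad|P|^2=\tfrac32m^2+2p^2.$$
At $P_+$ we have $(m,p)=(\frac13,\frac12)$. Monotonicity and the first integral give
$$\bar p'\simeq|\bar P'|\simeq\sqrt{F(\bar P)}\simeq\bar p(\tfrac12-\bar p),\qquad|\bar P''|\le C\bar p'.\tag{3.2}$$
Hence $\bar P=\hat P(\bar p)$ and $\bar P'=Z(\bar p)$ for Lipschitz maps $\hat P,Z:[0,\infty)\to\mathcal P$. We take $\hat P=P_+$ and $Z=0$ on $[\frac12,\infty)$. In this section, dots denote derivatives with respect to the argument of these maps.

### 3.2 Minimality among all paths

For $Q\in\mathcal S$ put $b=|N|/\sqrt2$ and define $m,p$ as above. Set
$$r=\sqrt{p^2+|w|^2},\qquad\zeta=r-p.$$
Let $P=\pi(Q)\in\mathcal P$ be the point whose $(m,p)$-coordinates are $(m,r)$. The map $\pi$ is $1$-Lipschitz, $|P|=|Q|$, and
$$\det Q=m(p^2-\tfrac14m^2)-\tfrac a2|w|^2+Nw\cdot w\le m(r^2-\tfrac14m^2)=\det P.$$
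Since $\operatorname{tr}Q^3=3\det Q$, we have $F(P)\le F(Q)$. On $\mathcal N$, direct computation gives $\pi=P_+$ and $\zeta=(n\cdot\nu)^2$.

Along a path let $u=(p,w)/r$, with $u=(1,0)$ and $u'=0$ where $r=0$. Put $\theta=|u-(1,0)|\le2$ and
$$v=|Q'|^2-|P'|^2=(|N'|^2-2b'^2)+2r^2|u'|^2.$$
Both terms of $v$ are nonnegative, and
$$\zeta=\tfrac12r\theta^2,\qquad|w|\le r\theta,\qquad r|\theta'|\le\sqrt v,\qquad|w'|\le\theta|r'|+\sqrt v.\tag{3.3}$$
We slightly weaken the one-dimensional energy by setting
$$g(Q')=|Q'|^2+La'^2+\tfrac{31}{32}L|w'|^2.$$
We measure the deviation from a profile by
$$\mathfrak d=v+\big(F(Q)-F(P)\big)+|P'-Z(r)|^2+|P-\hat P(r)|^2+\theta^2|P'|^2.$$
The quantities $Z(r)$ and $P-\hat P(r)$ are Lipschitz in $Q$ and vanish on $\mathcal W$. Hence
$$\mathfrak d\le C(|Q'|^2+F(Q)).\tag{3.4}$$

**Lemma 5.** *For $0<L<L_0$ there is $c_L>0$ such that every $H^1$ path from $0$ to $\mathcal N$ on a compact interval satisfies*
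$$\mathcal I(Q):=\int\tfrac12g(Q')+F(Q)\ge\sigma+c_L\int\mathfrak d.$$

*Proof.* If $\mathcal I(Q)\ge\frac19+c_0$, then $\mathcal I(Q)-\sigma\ge c\,\mathcal I(Q)$, and (3.4) suffices. Otherwise, extend the path by constants and translate it so that $P\in\Sigma$. Since $J_0(P)\le\mathcal I(Q)$, estimate (3.1) applies.

We have $a(Q)=a(P)-\zeta$ and
$$a(Q')^2+|w'|^2=a(P')^2+r^2|u'|^2+m'\zeta'.$$
Let $q(P')=\frac12m'r'-\frac1{16}|P'|^2$. By (3.3), $|w'|^2\le\theta^2|P'|^2+2v$ and $m'\zeta'\ge\frac12\theta^2m'r'-\frac1{32}\theta^2|P'|^2-Cv$. Therefore
$$g(Q')\ge|P'|^2+La(P')^2+(1-CL)v+L\theta^2q(P').\tag{3.5}$$
Since $\int q(P_0')=\frac1{144}$, we have $\int q(P')\ge\frac1{200}$ if $c_0$ is small.

Put $\mathcal E=\|P-\bar P\|_{H^1}^2+\int v$ and $\theta_0=\theta(0)$. We claim that
$$\int|P'|^2(\theta-\theta_0)^2\le C\mathcal E.\tag{3.6}$$
As $\theta$ is bounded, it suffices to prove this with $\bar P'$ in place of $P'$.

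On $z\ge0$ we have $r\ge c$, so $(\theta-\theta_0)^2\le Cz\int v$. By (3.2), $|\bar P'|\le Ce^{-cz}$ there, and the bound follows on this half-line.

On $z\le0$, the function $y=r(\theta-\theta_0)$ is in $H^1$, because $r\theta=|(p-r,w)|$. It vanishes at $0$ and solves
$$y'=\frac{\bar p'}{\bar p}\,y+f,\qquad f=\Big(r'-\frac{\bar p'}{\bar p}\,r\Big)(\theta-\theta_0)+r\theta'.$$
By (3.2), $c\le\bar p'/\bar p\le C$ on this half-line, so $\int f^2\le C\mathcal E$. Multiplying by $y$ and integrating gives $\int y^2\le C\mathcal E$. Since $|\bar P'|\le C(r+|P-\bar P|)$, (3.6) follows.

By (3.6) and Young's inequality, $\int\theta^2q(P')\ge c\theta_0^2-C\mathcal E$. With (3.1) and (3.5) this gives
$$\mathcal I(Q)-\sigma\ge(c-CL)\mathcal E+cL\theta_0^2+\int\big(F(Q)-F(P)\big).\tag{3.7}$$
For small $L$ the right side controls $c_L\int\mathfrak d$, by (3.6) and the Lipschitz continuity of $\hat P$ and $Z$. ∎

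From now on constants may depend on $L$. By (3.3),
$$|w'|+|\zeta'|+\theta|Z(r)|\le C\sqrt{\mathfrak d},\qquad|w||Q'|+|[Q,Q']|\le C|Q|\sqrt{\mathfrak d}.\tag{3.8}$$
For the commutator, use $[Q,Q']=[N,N']+O(|w||Q'|+|w'||Q|)$ and the fact that the component of $N'$ orthogonal to $N$ is at most $\sqrt v$.

### 3.3 The phase functions and the form $A_\nu$

Decrease $c_L$ so that $\mathfrak l=\frac12g+F-c_L\mathfrak d\ge0$. Let $\phi$ be the truncated action potential
$$\phi(Q)=\min\Big\{\sigma,\ \inf\int\mathfrak l\Big\},$$
where the infimum is over $H^1$ paths from $0$ to $Q$ on compact intervals. Then $\phi(0)=0$, and $\phi=\sigma$ on $\mathcal N$ by Lemma 5. Concatenation with segments gives
$$|\phi(Q_1)-\phi(Q_2)|\le C|Q_1-Q_2|\max_{[Q_1,Q_2]}\sqrt F.\tag{3.9}$$
Concatenation with arbitrary paths gives
$$\phi(Q)'\le\tfrac12g(Q')+F(Q)-c_L\mathfrak d\quad\text{a.e.}\tag{3.10}$$

The second phase function is
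$$\psi(Q)=\gamma\Big(\int_0^rZ\cdot\dot{\hat P}+Z(r)\cdot(P-\hat P(r))\Big).$$
It vanishes at $0$ and equals $\gamma\int|\bar P'|^2=\sigma$ on $\mathcal N$. Along paths,
$$\psi'=\gamma X_{\mathcal P}\cdot P',\qquad X_{\mathcal P}=Z(r)+\big(\dot Z(r)\cdot(P-\hat P(r))\big)\nabla p,$$
where $\nabla p$ is the gradient of the linear function $p$ on $\mathcal P$.

We set the derivative of a norm at the origin, and $\dot Z$ at $0$ and $\frac12$, equal to zero. The chain rule then holds almost everywhere along $H^1$ paths, since the derivative of a Sobolev function vanishes almost everywhere on each level set.

Put $X=D\pi(Q)^TX_{\mathcal P}$. Then $\psi'=\gamma X\cdot Q'$ and $|X|\le|X_{\mathcal P}|\le C\operatorname{dist}(Q,\mathcal W)$. In particular $\psi$ grows at most quadratically and also satisfies (3.9). This proves (C1). Moreover,
$$|Q'-X|^2\le v+|P'-X_{\mathcal P}|^2\le C\mathfrak d.$$

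The map $\pi$ is constant on $\mathcal N$, and it is smooth near the nonzero points $Q_*$ in (C4), where $b\ge\frac14$ and $r=\frac12$. Together with $|D\pi|\le1$, this gives $|D\pi(Q)[\omega,Q]|\le C|\omega||Q-Q_*|$, also for $Q_*=0$. Hence (C4) holds.

In an orthonormal frame $e_1,e_2,\nu$, define
$$A_\nu(G)=A(G)+2L\sum_{i=1,2}\big[a(G_\nu)w_i(G_i)-a(G_i)w_i(G_\nu)\big].$$
For constant $\nu$ the added term is a null Lagrangian. We have
$$\nu\cdot\operatorname{div}G=-a(G_\nu)+\sum_iw_i(G_i),\qquad\Pi\operatorname{div}G=w(G_\nu)+O(|G_\parallel|).$$
So the added term removes the coupling between $a(G_\nu)$ and $G_\parallel$:
$$A_\nu(G)=|G|^2+La(G_\nu)^2+L|w(G_\nu)|^2+L\,\mathfrak b\big(w(G_\nu),G_\parallel\big).$$
Here $\mathfrak b$ is a quadratic form, independent of $L$, with $|\mathfrak b|\le C|G_\parallel|(|w(G_\nu)|+|G_\parallel|)$. For small $L$ it follows that $A_\nu(G)\ge g(G_\nu)+\frac12|G_\parallel|^2$. By (3.10),
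$$\mathfrak k\ge\tfrac14|G_\parallel|^2+c_L\mathfrak d.$$
With (3.8) and (3.9), this proves (C2). For every $H\in\mathcal S^3$,
$$A_\nu(G,H)=Q'\cdot H_\nu+La(Q')a(H_\nu)+O(\sqrt{\mathfrak k}\,|H|).$$
Now (C3) follows from (3.8) and the bound $|a([\omega,M])|\le2|\omega||w(M)|$.

### 3.4 Proof of (C5)

Call a term *negligible* if it is $O((1+|Q|)\sqrt{\mathfrak d})$.

*Construction of $k$.* Let $j(r)=(\psi-\phi)(\hat P(r))$, so that $|j|\le C|Z|^2$. Let $k=k_1(r)$, where $k_1(0)=0$, $\dot k_1=j/p(Z)$ on $(0,\frac12)$, and $\dot k_1=0$ elsewhere. Then $k'=j(r)+O(\sqrt{\mathfrak d})$. It remains to show that $(\psi-\phi)(Q)-j(r)$ is negligible.

If $\mathfrak d\ge1$, this follows from quadratic growth and $|Q|\le C+\sqrt{\mathfrak d}$.

If $\mathfrak d\le1$, then $Q$ lies within $C(\theta+\sqrt{\mathfrak d})$ of a rotation of $\hat P(r)$ about $\nu$. By (3.8) and (3.9), the difference is at most $C(\sqrt{\mathfrak d}+\theta^2)$. By (C1), it is also at most $C(|Z|^2+\mathfrak d)$. Since $\min(\theta^2,|Z|^2)\le\theta|Z|\le C\sqrt{\mathfrak d}$, it is negligible.

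*Construction of $\Theta$.* The components of $Q\otimes Q'$ that involve $w$ or $w'$ are negligible by (3.8), and so is the antisymmetric part of $N\otimes N'$. Up to derivatives of quadratic polynomials, only $Na'$ remains. Define
$$k_2(\bar p(z))=\frac1{\bar b(z)}\int_{-\infty}^z\bar b\,\bar a',$$
and extend $k_2$ as a constant beyond $\frac12$. Then $0\le k_2(\bar p)\le\bar a$ and
$$\dot k_2\,\bar p'\bar b+k_2\bar b'-\bar b\,\bar a'=0.\tag{3.11}$$
With $\bar b'\le C\bar b$ and (3.2), this shows that $k_2$ is Lipschitz. Where $b>0$,
$$(k_2(r)N)'-Na'=\frac Nb\big(\dot k_2\,r'b+k_2b'-ba'\big)+O(\sqrt v).$$
Recall that $(a,b)=P-(\zeta,\zeta/2)$. By (3.8), replacing $(r',b',a')$ by the corresponding components of $Z(r)$ causes a negligible error. So does then replacing $b$ by $b(\hat P(r))$ inside the bracket. After these replacements the bracket vanishes, by (3.11).

Where $b=0$, the left side vanishes almost everywhere. This completes the proof of Proposition 4. ∎

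## 4. The modulated energy

### 4.1 Coercivity

Choose $d_*>0$ so that $d$ is smooth on $\{|d|\le3d_*\}$. Near $\Gamma_t$, evaluate the objects of Proposition 4 at $\nu=\nabla d$, which is constant along normal lines.

Let $\eta(d)\ge0$ be a smooth cutoff supported in $|d|<d_*$, with $1-\eta\simeq d^2$ on the torus. Put $\xi=\eta\nu$ and
$$\mathcal H_\varepsilon(Q)=\mathcal F_\varepsilon(Q)+\varepsilon^{-1}\int\psi(Q)\operatorname{div}\xi.$$

For $L<0$, the form $A_\nu$ does not depend on $\nu$. We set $A_x=A_\nu$ and $\ell=0$.

For $L>0$, take a cutoff $0\le\vartheta(d)\le1$ that equals $1$ near $\{|d|\le d_*\}$ and is supported in $|d|<2d_*$. Set $A_x=A+\vartheta(A_\nu-A)$. Then
$$\tfrac12(A-A_x)(G)=\mathsf c_{kl}(G_k,G_l),\qquad\mathsf c_{kl}(M,M')=-L\vartheta\,a(M)\big(\nu_kw_l(M')-\nu_lw_k(M')\big).$$
Since $\mathsf c_{kl}=-\mathsf c_{lk}$, integration by parts gives
$$\ell(Q):=\tfrac12\int(A-A_x)(\nabla Q)=-\int(\partial_l\mathsf c_{kl})(\partial_kQ,Q).\tag{4.1}$$

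In both cases put
$$\mathfrak e=\tfrac12A_x(\nabla Q)+\varepsilon^{-2}F(Q),\qquad\mathfrak m=\mathfrak e-\varepsilon^{-1}\xi\cdot\nabla\phi(Q).$$
Then $\mathcal F_\varepsilon=\int\mathfrak e+\ell$, and
$$\mathcal H_\varepsilon=\int\mathfrak m+\ell(Q)+\varepsilon^{-1}\int(\psi-\phi)\operatorname{div}\xi.\tag{4.2}$$
Apply Proposition 4 along normal lines, with $z=d/\varepsilon$ and $G=\varepsilon\nabla Q$. Since $\mathfrak m=\eta\varepsilon^{-2}\mathfrak k+(1-\eta)\mathfrak e$, we get
$$\mathfrak m\ge cd^2\mathfrak e\ \text{ everywhere},\qquad\mathfrak m\ge c\varepsilon^{-2}\mathfrak k\ \text{ on }\{|d|\le d_*\}.\tag{4.3}$$

A *first-order functional* is an integral of a linear combination, with smooth coefficients, of the components of $Q\otimes\nabla Q$ and $Q\otimes Q$. The functional $\ell$ is one. For $L>0$, (C2), (C5) and (4.3) give
$$|Q\otimes\nabla Q-\partial_\nu\Theta(Q)\otimes\xi|\le C(1+|Q|)\sqrt{\mathfrak m}.\tag{4.4}$$

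Suppose $\varepsilon\mathcal F_\varepsilon(Q)\le C$, which holds along the flow under (1.4). Then $\int F\le C\varepsilon$ and $\|Q\|_{L^4}\le C$. For $L>0$, (4.4) and integration by parts bound each first-order functional by $C(1+(\int\mathfrak m)^{1/2})$. Thus, for both signs,
$$\Big|\mathcal H_\varepsilon-\int\mathfrak m\Big|\le C+C\Big(\int\mathfrak m\Big)^{1/2}.\tag{4.5}$$

### 4.2 Co-rotating transport

Let $\varphi_t:\Gamma_0\to\Gamma_t$ be a smooth parametrization. Let $B$ be the velocity field of the points $\varphi_t(y)+h\nu(\varphi_t(y),t)$, $|h|\le2d_*$, extended smoothly to the torus. Write $D_t=\partial_t+B\cdot\nabla$. On $|d|\le2d_*$,
$$D_td=0,\qquad D_t\nu=\partial_\nu B.\tag{4.6}$$

Let $\omega(x,t)$ be a smooth skew matrix field with $\omega\nu=D_t\nu$ on $\Gamma_t$. Near $\Gamma_t$ put
$$\omega_\nu=D_t\nu\otimes\nu-\nu\otimes D_t\nu+\Pi\omega\Pi,\qquad\hat\omega=\omega-\omega_\nu=O(|d|).$$
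Define $\mathcal TQ=B\cdot\nabla Q-[\omega,Q]$.

Given a field $Q$ at time $t$, let $Q_{t'}$ solve $\partial_{t'}Q_{t'}+\mathcal TQ_{t'}=0$ with value $Q$ at $t'=t$. For a time-dependent functional $\mathcal K$, a dot now denotes the *transport derivative*
$$\dot{\mathcal K}(Q)=\frac{d}{dt'}\Big|_{t'=t}\mathcal K_{t'}(Q_{t'}).$$

Let $\Phi_t$ be the flow of $B$. Let $\partial_t\mathsf R=(\omega\circ\Phi_t)\mathsf R$ with $\mathsf R(0)=I$. The *pullback* of $Q$ is $U=\mathsf R^T(Q\circ\Phi_t)\mathsf R$. Its time derivative is the pullback of
$$Y=\partial_tQ+\mathcal TQ.$$
Thus the transport derivative is the partial time derivative at fixed $U$. Transport maps $\mathcal A_t$ onto $\mathcal A_{t'}$.

Since $F$ is rotation invariant,
$$\dot{\mathcal F}_\varepsilon=\int(\mathfrak e\operatorname{div}B+\mathfrak s)+\dot\ell.$$
Here $\dot\ell$ is a first-order functional. The density $\mathfrak s$ is the material derivative of $\frac12A_x(\nabla Q_{t'})$, a quadratic form in $(Q,\nabla Q)$ with smooth coefficients. Finally, put
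$$K=\mathcal TQ+\gamma\varepsilon^{-1}X(Q)\operatorname{div}\xi.$$

**Lemma 6.** *Pointwise, $|\mathfrak s|+|K|^2\le C(\mathfrak m+|Q|^2)$.*

*Proof.* For $|d|\ge d_*$ this follows from (4.3). Assume $|d|\le d_*$. Under transport, the material derivative of $\partial_kQ$ is
$$[\omega,\partial_kQ]+[\partial_k\omega,Q]-\partial_kB_l\,\partial_lQ.$$
The normal rotates with $\omega_\nu$. By equivariance of $A_\nu$, we may subtract the corresponding rigid rotation of $\nabla Q$. This gives $\mathfrak s=A_\nu(\nabla Q,H)$ with
$$H_k=[\hat\omega,\partial_kQ]+[\partial_k\omega,Q]-S_{kl}\partial_lQ,\qquad S_{kl}=\partial_kB_l+(\omega_\nu)_{kl}.$$
The two identities in (4.6) give $S\nu=0$ and $S^T\nu=0$. So the last term of $H$ is tangential and bounded by $C|\nabla_\parallel Q|$. By (C2), (C3) and (4.3),
$$|\mathfrak s|\le C\sqrt{\mathfrak m}\,\big(|d||\nabla Q|+|Q|+|\nabla_\parallel Q|\big)\le C(\mathfrak m+|Q|^2).$$

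Next,
$$K=(B\cdot\nu)(\partial_\nu Q-\varepsilon^{-1}X)+\varepsilon^{-1}(B\cdot\nu+\gamma\operatorname{div}\xi)X+O(|\nabla_\parallel Q|+|Q|).$$
By (1.3) and (4.6), $B\cdot\nu+\gamma\operatorname{div}\xi=O(|d|)$. Now apply (C1), (C2) and (4.3). ∎

### 4.3 Proof of Theorem 1(a)

For a solution of (1.1), $\dot{\mathcal F}_\varepsilon=\int\partial_tQ\cdot\mathcal TQ$. Hence
$$\frac d{dt}\mathcal F_\varepsilon=-\int\partial_tQ\cdot Y+\dot{\mathcal F}_\varepsilon.$$
Equivariance and (C1) give $D_t\psi=\gamma X\cdot(Y+[\hat\omega,Q])$. By (4.6), $D_t\xi=\xi\cdot\nabla B$, so $D_t\operatorname{div}\xi=\xi\cdot\nabla\operatorname{div}B$. Combining these identities,
$$\frac d{dt}\mathcal H_\varepsilon=\int(K-Y)\cdot Y+\frac\gamma\varepsilon\int X\cdot[\hat\omega,Q]\operatorname{div}\xi+\mathcal R_\varepsilon,\tag{4.7}$$
where
$$\mathcal R_\varepsilon=\int(\mathfrak m\operatorname{div}B+\mathfrak s)+\dot\ell+\varepsilon^{-1}\int(\psi-\phi)\operatorname{div}(\xi\operatorname{div}B).$$
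The middle integrand in (4.7), including the factor $\varepsilon^{-1}$, is at most $C\varepsilon^{-1}|d|\sqrt F\,|Q|\le C(\mathfrak m+|Q|^2)$. By Lemma 6 and Section 4.1,
$$\frac d{dt}\mathcal H_\varepsilon+\tfrac12\|Y\|_2^2\le C\Big(1+\int\mathfrak m\Big).$$

Since $\int_{\Omega_t^+}\operatorname{div}\xi=-|\Gamma_t|$, (C1) gives
$$\varepsilon\mathcal H_\varepsilon=\varepsilon\mathcal F_\varepsilon-\sigma|\Gamma_t|+O\big(\varepsilon+\|\chi(Q)-1_{\Omega_t^+}\|_1\big).\tag{4.8}$$
Thus $\mathcal H_\varepsilon(0)\le C\delta_\varepsilon/\varepsilon$. By (4.5) and Gronwall's lemma,
$$\sup_t\int\mathfrak m+\int_0^T\|Y\|_2^2\,dt\le C\delta_\varepsilon/\varepsilon.\tag{4.9}$$
As $|D\chi|\le C\sqrt F$, the pullback satisfies $\|\partial_t\chi(U)\|_1\le C\sqrt\varepsilon\,\|Y\|_2$. Integrating in time and using $\Phi_t(\Omega_0^+)=\Omega_t^+$ gives the $L^1$ bound. The energy bound then follows from (4.5), (4.8) and (4.9). ∎

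## 5. The limit at the order of the Frank energy

### 5.1 The limit functional

For $L<0$ and $Q\in\mathcal A_t$, put $\mathcal G_t(Q)=\frac12\int_{\Omega_t^+}A_x(\nabla Q)$.

For $L>0$, associate with each first-order functional $\ell$ a functional $\ell^0$ on $\mathcal A_t$. It is obtained by replacing $Q\otimes\nabla Q\,dx$ with the measure
$$1_{\Omega_t^+}Q\otimes\nabla Q\,dx+\Theta(Q|_{\Gamma_t})\otimes\nabla1_{\Omega_t^+}.\tag{5.1}$$
With $\ell$ from (4.1), put
$$\mathcal G_t(Q)=\tfrac12\int_{\Omega_t^+}A_x(\nabla Q)+\ell^0(Q)+\kappa\int_{\Gamma_t}\operatorname{div}\xi.$$

We compute this explicitly. The integration by parts in (4.1) produces no boundary term on $\Omega_t^+$, because $w(Q)$ has zero trace. So the bulk part of $\ell^0$ is $\frac12\int_{\Omega_t^+}(A-A_x)(\nabla Q)$.

For a constant matrix $M$ we have $\partial_\nu w(M)=0$ and $\operatorname{div}w(M)=M:\nabla\nu+a(M)\operatorname{div}\nu$. Since $w(\bar Q)=0$, (2.1) shows that the surface density of $\ell^0$ is
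$$L\int\bar a'\,(\bar Q:\nabla\nu+\bar a\operatorname{div}\nu)\,dz=\lambda\,n\cdot(\nabla\nu)n+\text{const}\cdot\operatorname{div}\nu.$$
Thus, for $L>0$ and some constant $\kappa'$,
$$\mathcal G_t(Q)=\tfrac12\int_{\Omega_t^+}A(\nabla Q)+\lambda\int_{\Gamma_t}Q:\nabla\nu+\kappa'\int_{\Gamma_t}\operatorname{div}\nu.\tag{5.2}$$

**Lemma 7.** *Fix $t$. Let $Q^\varepsilon\to Q$ in $L^2$ be any sequence for which $\varepsilon\mathcal F_\varepsilon(Q^\varepsilon)$ and $\int\mathfrak m$ are bounded. Suppose $\chi(Q)=1_{\Omega_t^+}$. Then $Q\in\mathcal A_t$, $\int|\nabla Q|^2\le C\limsup\int\mathfrak m$, and*
$$\mathcal D:=\limsup\mathcal H_\varepsilon(Q^\varepsilon)-\mathcal G_t(Q)\ge0.$$
*Moreover, with $C$ independent of the sequence and of $t$,*
$$\limsup\Big(|\mathcal R_\varepsilon-\dot{\mathcal G}(Q)|+\|K^\varepsilon-\mathcal TQ\|_2^2+\int d^2\big(|\nabla Q^\varepsilon-\nabla Q|^2+\varepsilon^{-2}F\big)\Big)\le C\mathcal D.\tag{5.3}$$

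*Proof.* Drop the index $t$. It suffices to consider subsequences along which all the densities below converge weakly as measures.

*Step 1: the bulk.* By (4.3), $Q^\varepsilon\rightharpoonup Q$ in $H^1_{\rm loc}$ off $\Gamma$, and $\varepsilon^{-2}F$ is locally bounded in $L^1$ there.

On a ball away from $\Gamma$, the function $f_\varepsilon=\chi(Q^\varepsilon)-1_{\Omega^+}$ satisfies $\|\nabla f_\varepsilon\|_1\le C\varepsilon$. It vanishes outside a set of measure $o(1)$. The Sobolev–Poincaré inequality gives $\|f_\varepsilon\|_{3/2}\le C\varepsilon$, and hence $\|f_\varepsilon\|_1=o(\varepsilon)$.

By (C1), $\varepsilon^{-1}\xi\cdot\nabla\phi(Q^\varepsilon)\to0$ in distributions off $\Gamma$. Therefore
$$\mathfrak m\,dx\rightharpoonup\tfrac12A_x(\nabla Q)\,dx+\mu,\qquad\mu\ge0,$$
where, off $\Gamma$,
$$\mu=\lim\big(\tfrac12A_x(\nabla Q^\varepsilon-\nabla Q)+\varepsilon^{-2}F\big)dx.\tag{5.4}$$
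In particular $Q\in H^1(\Omega^+;\mathcal N)$, with the stated bound.

*Step 2: anchoring.* By (C2) and (4.3), $\partial_\nu\zeta(Q^\varepsilon)$ is bounded in $L^2(\{|d|<d_*\})$. So $\zeta(Q)$ does not jump across $\Gamma$. It vanishes in $\Omega^-$, so by (C1) the trace of $Q$ from $\Omega^+$ lies in $\mathcal N_\nu$.

*Step 3: surface terms, for $L>0$.* By (4.4) and (C5), both
$$Q^\varepsilon\otimes\nabla Q^\varepsilon-\partial_\nu\Theta(Q^\varepsilon)\otimes\xi\qquad\text{and}\qquad\varepsilon^{-1}(\psi-\phi)(Q^\varepsilon)-\partial_\nu k(Q^\varepsilon)$$
are bounded in $L^{4/3}$ near $\Gamma$. Their weak limits are therefore functions, and can be computed off $\Gamma$.

It follows that $Q^\varepsilon\otimes\nabla Q^\varepsilon$ converges in distributions to (5.1). Likewise, $\varepsilon^{-1}(\psi-\phi)$ converges to $\kappa$ times surface measure on $\Gamma$. By (4.2), for both signs of $L$,
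$$\mathcal H_\varepsilon(Q^\varepsilon)\to\mathcal G(Q)+\mu(\mathbb T^3).$$
Thus $0\le\mu(\mathbb T^3)\le\mathcal D$.

*Step 4: the estimate.* Consider the three densities
$$\mathfrak m\operatorname{div}B+\mathfrak s,\qquad|K^\varepsilon-\mathcal TQ|^2,\qquad d^2\big(|\nabla Q^\varepsilon-\nabla Q|^2+\varepsilon^{-2}F\big).$$
By Lemma 6 and (4.3), each is bounded in absolute value by $C\mathfrak m$ plus an equi-integrable sequence. So on $\Gamma$ their limits are bounded by $C\mu$.

Off $\Gamma$ we expand the quadratic forms and use (5.4). The last two limits are bounded by $C\mu$. The first differs by at most $C\mu$ from $\frac12A_x(\nabla Q)\operatorname{div}B+\mathfrak s(Q)$. The integral of this expression is the transport derivative of $\frac12\int_{\Omega^+}A_x(\nabla Q)$. This proves (5.3) for $L<0$.

For $L>0$, two more terms of $\mathcal R_\varepsilon$ remain. First, $\dot\ell(Q^\varepsilon)\to(\dot\ell)^0(Q)$. The measure (5.1) transforms under transport exactly as $Q\otimes\nabla Q\,dx$ does: $\nabla1_{\Omega^+}$ transforms as a gradient, $\Theta$ is equivariant, and on $\Gamma$ the normal rotates together with $Q$. Hence $(\dot\ell)^0$ is the transport derivative of $\ell^0$.

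Second, the last term of $\mathcal R_\varepsilon$ tends to
$$\kappa\int_\Gamma\operatorname{div}(\xi\operatorname{div}B)=\frac d{dt}\Big(\kappa\int_{\Gamma_t}\operatorname{div}\xi\Big).$$
Here we used $D_t\operatorname{div}\xi=\xi\cdot\nabla\operatorname{div}B$ and $\nu\cdot\partial_\nu B=0$. These contributions add up to $\dot{\mathcal G}(Q)$. ∎

**Proof of Theorem 1(b).** By (4.3) and (4.9), the pullbacks $U^\varepsilon(t)$ are bounded in $L^4$ and in $H^1_{\rm loc}(\mathbb T^3\setminus\Gamma_0)$, uniformly in $t$. So they lie in a compact subset of $L^2$. Their time derivatives are bounded in $L^2(0,T;L^2)$. The Arzelà–Ascoli theorem gives a convergent subsequence. By part (a), Lemma 7 applies at every $t$. ∎

### 5.2 Prepared data

The next lemma includes Theorem 1(c).

**Lemma 8.** *Data prepared for $Q_0\in\mathcal A_0$ satisfy (1.4) with $\delta_\varepsilon=O(\varepsilon)$, and their defect $\mathcal D$ is zero.*

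*Proof.* Clearly $\varepsilon\mathcal F_\varepsilon\le C$ and
$$|\chi-1_{\Omega_0^+}|+|\phi-\sigma1_{\Omega_0^+}|\le C\big(e^{-c|d|/\varepsilon}+|E^\varepsilon|^2\big).\tag{5.5}$$

Near $\Gamma_0$ write $x=y+d\nu$ with $y\in\Gamma_0$. Let $\bar Q$ be the profile ending at $Q_0(y)$, evaluated at $z=d/\varepsilon$. Put
$$D=Q_0^e(x)-Q_0(y),\qquad V=Q_0^\varepsilon-\bar Q=\alpha_1D+E^\varepsilon.$$
By Hardy's inequality, the functions
$$\mathfrak h=1+|\nabla Q_0^e|^2+d^{-2}|D|^2+|\nabla E^\varepsilon|^2+\varepsilon^{-2}|E^\varepsilon|^2$$
are equi-integrable.

Evaluate $F$ and $DF$ at $\alpha_1M+\alpha_2(\nu\otimes\nu-\frac13I)$. As functions of $M\in\mathcal N$, both are $O(e^{-c|z|})$ in $C^2(\mathcal N)$. Also, $DF(\bar Q)$ commutes with $Q_0(y)$, so it is normal to $\mathcal N$ at that point. Therefore
$$|F(\bar Q+V)-F(\bar Q)-DF(\bar Q)\cdot V|\le C\big(e^{-c|z|}|D|^2+|E^\varepsilon|^2\big)\le C\varepsilon^2\mathfrak h.$$

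Next, $\nabla Q_0^\varepsilon=\nu\otimes\partial_\nu\bar Q+H$, with $|H|^2\le C\mathfrak h$ and $H_\nu=\partial_\nu V$. Since $\mathfrak k=0$ on the profile, (C3) gives $A_\nu(\nu\otimes\partial_\nu\bar Q,H_\parallel)=0$. The Euler–Lagrange equation of the profile now yields
$$\mathfrak e=\tfrac12A(\nu\otimes\partial_\nu\bar Q)+\varepsilon^{-2}F(\bar Q)+\partial_\nu\big[A(\nu\otimes\partial_\nu\bar Q,\nu\otimes V)\big]+O(\mathfrak h).$$

Multiply $\mathfrak m$ by a cutoff $\vartheta_\tau(d)$ that equals $1$ for $|d|\le\tau$ and $0$ for $|d|\ge2\tau$. Integrate along normal lines and then over $\Gamma_0$. The terms contribute as follows.

* The profile energy contributes $\sigma|\Gamma_0|/\varepsilon+o(1)$.
* The derivative term contributes $o(1)$, by exponential decay.
* The term $-\varepsilon^{-1}\eta\,\partial_\nu\phi$ contributes $-\sigma|\Gamma_0|/\varepsilon+o(1)$. This follows by integration by parts, (5.5), and $|(\vartheta_\tau\eta)'|\le C_\tau|d|$.

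As $\mathfrak m\ge0$, we obtain
$$\limsup_{\varepsilon\to0}\int_{|d|<\tau}\mathfrak m\le C\limsup_{\varepsilon\to0}\int_{|d|<2\tau}\mathfrak h,$$
and the right side tends to $0$ with $\tau$.

Off $\Gamma_0$, the data converge strongly in $H^1_{\rm loc}$ and $\varepsilon^{-2}F\to0$ in $L^1_{\rm loc}$. Thus $\int\mathfrak m$ is bounded, and $\mu=0$ in the proof of Lemma 7. Finally, (1.4) follows from (4.5), (4.8) and (5.5). ∎

## 6. Proof of Theorem 2

*Choice of transport.* We choose $\omega$ so that $\tilde Q$ is transported. On $\Gamma_t$ there is a smooth skew field $\omega_\Gamma$ with $\omega_\Gamma\nu=D_t\nu$ and $\omega_\Gamma n=D_tn$. For $L<0$ take $D_t\nu\otimes\nu-\nu\otimes D_t\nu$. For $L>0$ take the angular velocity of the frame $(n,\nu\times n,\nu)$.

Extend $\omega_\Gamma$ smoothly. In the nematic region put
$$\omega=D_tn\otimes n-n\otimes D_tn+(I-n\otimes n)\,\omega_\Gamma\,(I-n\otimes n),$$
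and extend $\omega$ smoothly to the torus. These formulas do not depend on the sign of $n$.

Then $\omega=\omega_\Gamma$ on $\Gamma_t$, and the pullback of $\tilde Q$ is independent of time. Equivalently,
$$\tilde K:=\mathcal T\tilde Q=-\partial_t\tilde Q\quad\text{off }\Gamma_t.$$
For $L>0$, decrease $d_*$ so that $(n\cdot\nu)^2\le\frac12$ on $\{0\le d\le d_*\}$.

*The limiting energy inequality.* By Lemma 8, Theorem 1(b) applies. Take any convergent subsequence, with limit $Q$. Then $Y^\varepsilon\rightharpoonup Y$ in $L^2$, where the pullback of $Y$ is $\partial_tU$. Put $W=Q-\tilde Q$, and let $\mathcal D(t)$ be the defect from Lemma 7. It is bounded and measurable. Also $W(0)=0$ and $\mathcal D(0)=0$. Below, $H^1$ norms are taken on $\Omega_t^+$.

By (4.7) and (C4),
$$\frac d{dt}\mathcal H_\varepsilon+\tfrac12\|Y^\varepsilon\|_2^2\le\int\tilde K\cdot Y^\varepsilon+\tfrac12\|K^\varepsilon-\tilde K\|_2^2+\mathcal R_\varepsilon+C\int\big(d^2\varepsilon^{-2}F+|Q^\varepsilon-\tilde Q|^2\big).$$
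The last three terms are bounded uniformly in $t$ and $\varepsilon$. Integrate in time. Use weak lower semicontinuity on the left, and the reverse Fatou lemma with (5.3) on the right. For every $t$,
$$\mathcal G_t(Q)+\mathcal D(t)+\tfrac12\int_0^t\|Y\|_2^2\le\mathcal G_0(\tilde Q)+\int_0^t\Big[\dot{\mathcal G}(Q)+\int\tilde K\cdot Y+C\big(\mathcal D+\|W\|_{H^1}^2\big)\Big].$$

*The relative energy.* Define
$$\mathcal J_t(Q)=\mathcal G_t(Q)-\mathcal G_t(\tilde Q)-\int\tilde K\cdot W.$$
After pullback, the subtracted terms form an affine function of $U\in L^2$ that is smooth in $t$. Along $U\in H^1(0,T;L^2)$, its total derivative is its transport derivative plus $\int\tilde K\cdot Y$. Therefore
$$\mathcal J_t(Q)+\mathcal D(t)+\tfrac12\int_0^t\|Y\|_2^2\le\int_0^t\Big[\dot{\mathcal J}(Q)+C\big(\mathcal D+\|W\|_{H^1}^2\big)\Big].\tag{6.1}$$

Let $A^\circ=A_\nu$ if $L<0$, and $A^\circ=A$ if $L>0$. This form is positive definite, has constant coefficients, and has Euler–Lagrange operator $-\mathcal L$. Expanding $\mathcal G_t$, in the form (5.2) when $L>0$, gives
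$$\mathcal J_t(Q)=\tfrac12\int_{\Omega_t^+}A^\circ(\nabla W)+\int_{\Omega_t^+}\Lambda\cdot W+\int_{\Gamma_t}\Lambda_\Gamma\cdot W.$$
Here $\Lambda=\partial_t\tilde Q-\mathcal L\tilde Q$ is normal to $\mathcal N$ at $\tilde Q$, by (1.5).

For $L<0$ the boundary term is absent, since $W=0$ on $\Gamma_t$. For $L>0$,
$$\Lambda_\Gamma\cdot M=\lambda M:\nabla\nu-A(\nabla\tilde Q,\nu\otimes M).$$
The tangent line of $\mathcal N_\nu$ at $\tilde Q$ is spanned by $M=n\otimes l+l\otimes n$, where $l=\nu\times n$. For this $M$,
$$\Lambda_\Gamma\cdot M=2l\cdot\big(\lambda(\nabla\nu)n-\partial_\nu n\big)=0$$
by (1.6). So $\Lambda_\Gamma$ is normal to $\mathcal N_\nu$.

A chord $W$ of a compact smooth submanifold has normal component $O(|W|^2)$ at either endpoint. With the trace interpolation inequality, this gives
$$\mathcal J_t(Q)\ge c\|W\|_{H^1}^2-C\|W\|_2^2.$$
After pullback, $\tilde Q$ and $\mathcal N_\nu$ do not depend on time. So the time derivatives of the pulled-back multipliers $\Lambda$ and $\Lambda_\Gamma$, including Jacobians, are normal too. Hence
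$$|\dot{\mathcal J}(Q)|\le C\|W\|_{H^1}^2.$$

Finally,
$$\|W(t)\|_2^2\le C\int_0^t\|W\|_2\big(\|Y\|_2+\|W\|_2\big).$$
Add a large multiple of this inequality to (6.1) and absorb the term containing $Y$. We obtain
$$\|W(t)\|_{H^1}^2+\mathcal D(t)\le C\int_0^t\big(\|W\|_{H^1}^2+\mathcal D\big).$$
By Gronwall's lemma, $W=0$ and $\mathcal D=0$ for every $t$. The weighted convergence follows from (5.3). Since the subsequence was arbitrary, the whole family converges. ∎

## 7. Proof of Theorem 3

*Lower bound.* On $\mathcal N$ we have $|Q\nu|\ge\frac13$. Hence $F\ge c$ whenever $\frac19\le|Q\nu|\le\frac29$. Every path from $0$ to $\mathcal N$ crosses this range, and
$$\tfrac L2|Q'\nu|^2+F\ge\sqrt{2LF}\,\big||Q\nu|'\big|.$$
So its energy is at least $c\sqrt L$.

*Upper bound.* Let $\theta(x_1)=\theta_*\sin2\pi x_1$. Choose $\theta_*\in(0,\pi/2)$ so that $\sin^2\theta$ has mean $\frac13$. There are periodic functions $f_0,h_0$ with
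$$f_0''=\sin^2\theta-\tfrac13,\qquad h_0'=\sin\theta\cos\theta.$$
Let $\upsilon(x_3)$ be smooth, equal to $0$ for $x_3\le-1$ and to $1$ near $0$. Put $f=\upsilon f_0$ and $h=\upsilon h_0$. For $x_3\le0$ define a symmetric traceless field by
$$Q_{11}=\partial_3^2f-\tfrac13\upsilon,\qquad Q_{13}=-\partial_1\partial_3f,\qquad Q_{33}=\partial_1^2f,$$
$$Q_{12}=-\partial_3h,\qquad Q_{23}=\partial_1h,\qquad Q_{22}=-Q_{11}-Q_{33}.$$
Then $\operatorname{div}Q=0$, and $Q=0$ for $x_3\le-1$. At $x_3=0$ we have $Q=n\otimes n-\frac13I$ with $n=(0,\cos\theta,\sin\theta)$.

For $x_3\ge0$ use this last formula with $\theta$ replaced by $(1-x_3/\sqrt L)_+\,\theta$. There $F=0$ and $|\nabla Q|\le C$. Also $\operatorname{div}Q=(\partial_3Q)e_3=O(L^{-1/2})$, because $Qe_1$ is constant. The field is constant for $x_3\ge\sqrt L$. Thus, per unit horizontal area,
$$\int A(\nabla Q)\le C\sqrt L,\qquad\int F(Q)\le C.$$

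For large integers $j$, put $\varepsilon=L^{-1/4}/j$. Place $Q(jx)$ at one face of the slab and its mirror image at the other. The layers have thickness $O(\varepsilon)$, and
$$\varepsilon\mathcal F_\varepsilon\le C\Big(\varepsilon j\sqrt L+\frac1{\varepsilon j}\Big)|\Gamma_0|\le CL^{1/4}|\Gamma_0|.$$

The slab is stationary under (1.3), and the energy does not increase along (1.1). If $L$ is large and $\sigma\ge c\sqrt L$, these data satisfy (1.4) with $\delta_\varepsilon=O(\varepsilon)$ but violate the energy estimate of Theorem 1(a). ∎

## References

[BDS] Y. Brenier, C. De Lellis, L. Székelyhidi Jr., *Weak-strong uniqueness for measure-valued solutions*, Comm. Math. Phys. 305 (2011).

[dG] P. G. de Gennes, *Short range order effects in the isotropic phase of nematics and cholesterics*, Mol. Cryst. Liq. Cryst. 12 (1971).

[DRW] H. Dong, S. Ren, W. Wang, *On the asymptotic limit for the dynamic isotropic-nematic phase transition with anisotropic elasticity*, arXiv:2508.18800.

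[FLS] J. Fischer, T. Laux, T. M. Simon, *Convergence rates of the Allen–Cahn equation to mean curvature flow: a short proof based on relative entropies*, SIAM J. Math. Anal. 52 (2020).

[FWZZ] M. Fei, W. Wang, P. Zhang, Z. Zhang, *On the isotropic–nematic phase transition for the liquid crystal*, Peking Math. J. 1 (2018), 141–219.

[Liu] Y. Liu, *Phase transition of an anisotropic Ginzburg–Landau equation*, arXiv:2111.15061.

[LL] T. Laux, Y. Liu, *Nematic–isotropic phase transition in liquid crystals: a variational derivation of effective geometric motions*, Arch. Ration. Mech. Anal. 241 (2021).

[LWZ] F. Lin, W. Wang, Z. Zhang, *Asymptotic limit for the isotropic-nematic problem with anisotropic elasticity*, arXiv:2608.20701.

[PWZZ] J. Park, W. Wang, P. Zhang, Z. Zhang, *On minimizers for the isotropic-nematic interface problem*, Calc. Var. Partial Differential Equations 56 (2017).

[WW] W. Wang, Q. Wu, *Sharp instability of planar isotropic–nematic interfaces in the Landau–de Gennes model*, arXiv:2608.12131.
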